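\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gs}{\mathfrak{g}}

\begin{document}

\title{A Lifting Theorem for Partial Difference Sets and Denniston Parameters of Positive Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a prime power, $Q=q^m$ and $d=q^r$, where $1\le r<m$. Bao, Xiang and Zhao \cite{BXZ} constructed partial difference sets (PDS) with Denniston parameters in elementary abelian groups of order $Q^3$, and Li et al.\ \cite{LDHJP} extended the family to order $Q^{2\ell+1}$. We show that each of these PDS has a companion, related to it as Latin square type is related to negative Latin square type. For $\ell=1$ the companion has parameters $(Q^3,\ (d-1)(Q^2+Q+1),\ d(Qd-Q+d)+d-Q-2,\ (d-1)(Qd-Q+d))$, which include those of the sporadic $(512,73,12,10)$ graph of Fiedler and Klin. More generally, we prove that \emph{every} regular PDS of size $k$ in an elementary abelian group of order $v$ lifts to a PDS of size $k(v^n-1)/(v-1)$ in the elementary abelian group of order $v^n$, for every odd $n$. We also show that an abelian $p$-group containing a PDS with Denniston parameters has exponent at most $p^5$, and that it is elementary abelian if $p$ is odd and its order is $p^6$.
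\end{abstract}

\section{Introduction}

Let $G$ be an additively written abelian group of order $v$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-\emph{partial difference set} (PDS) if a nonzero element $g$ is a difference of two elements of $D$ in $\lambda$ ways when $g\in D$, and in $\mu$ ways when $g\notin D$. All PDS in this paper are \emph{regular}, meaning that $0\notin D$ and $-D=D$. They correspond to strongly regular Cayley graphs on $G$. We call the roots $\theta\geq\tau$ of $x^2-(\lambda-\mu)x-(k-\mu)$ the \emph{eigenvalues} of $D$. When $G$ is a vector space over $\F_q$, the $\F_q^*$-invariant PDS correspond to projective two-intersection sets and to projective two-weight codes. See \cite{BM,CK,Ma} for these connections.

Most known PDS have parameters
$$(u^2,\ c(u-\epsilon),\ \epsilon u+c^2-3\epsilon c,\ c^2-\epsilon c),$$
and are said to have Latin square type if $\epsilon=1$ and negative Latin square type if $\epsilon=-1$. In both cases $(\theta-\tau)^2=v$. Families with $(\theta-\tau)^2\ne v$ are much scarcer. One of them has the \emph{Denniston parameters}
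\begin{equation}\label{den}
\begin{aligned}
v&=Q^3, & \lambda&=Q-d+(Qd-Q+d)(d-2),\\
k&=(Qd-Q+d)(Q-1), & \mu&=(Qd-Q+d)(d-1),
\end{aligned}
\end{equation}
where $Q=q^m$, $d=q^r$, $1\le r<m$, and $q$ is a power of a prime $p$.

For $p=2$, PDS with these parameters come from Denniston's maximal arcs in PG$(2,Q)$ \cite{Den}. For odd $p$ there are no such arcs \cite{BBM}, but the PDS still exist. Davis et al.\ \cite{DHJP} and De Winter \cite{DW} dealt with the extreme values of $r$, and Bao, Xiang and Zhao \cite{BXZ} gave a cyclotomic construction for all $q$, $m$ and $r$. As De Winter points out, the corresponding two-weight codes had already been obtained by Bierbrauer and Edel \cite{BE}. The most general result so far is that of Li, Davis, Huczynska, Johnson and Polhill \cite{LDHJP}, which also extends work of Ott \cite{Ott}. To state it, let $\ell\geq1$ and put
\begin{equation}\label{AB}
N_j=\frac{Q^j-1}{Q-1},\qquad A=(d-1)N_\ell,\qquad B=(d-1)N_{\ell+1}.
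\end{equation}
Li et al.\ construct PDS in elementary abelian groups with parameters
\begin{equation}\label{neg}
\big(Q^{2\ell+1},\ (B+1)(Q^\ell-1),\ AB-B+Q^\ell-2,\ A(B+1)\big).
\end{equation}
For $\ell=1$ these reduce to (\ref{den}). For $m=2r$ they have negative Latin square type, so we call them the Denniston parameters of \emph{negative type}.

In this paper we show that there is also a \emph{positive type}. For all $q$, all $1\le r<m$ and all $\ell\ge1$, we construct PDS with parameters
\begin{equation}\label{pos}
\big(Q^{2\ell+1},\ (d-1)N_{2\ell+1},\ AB+2A+B-Q^\ell,\ A(B+1)\big)
\end{equation}
(Theorem~\ref{main}). The families (\ref{neg}) and (\ref{pos}) have the same $v$, $\mu$ and $\theta-\tau$. For $m=2r$, the parameters (\ref{pos}) have Latin square type and are realized by partial spreads. For $m\neq2r$, as far as we know, only isolated small cases were previously realized. The smallest are the parameters $(512,73,12,10)$ and $(512,219,106,84)$ of Fiedler and Klin \cite{FK}; see also the computer searches of Kohnert \cite{Koh} and the tables in \cite{BM}.

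The family (\ref{pos}) is the simplest instance of a lifting theorem (Theorem~\ref{lift}), which applies to an arbitrary PDS in an elementary abelian group. Applied to (\ref{neg}), it gives a further family, of which the results of \cite{BXZ,LDHJP} are the initial cases. The lifting rests on a decomposition of $\F_Q^n\setminus\{0\}$ indexed by the matchings of an $n$-cycle. This pattern comes from the constructions of Goldberg \cite{Gol} (for $n=3$) and Turyn \cite{Tur} for Hadamard and conference matrices of order $Q^n+1$, which in our setting correspond to the quadratic character. The new point is that a choice of alternating exponents makes the pattern work for all multiplicative characters at once.

Finally, it is asked in \cite{BXZ} whether the parameters (\ref{den}) can occur in a non-elementary abelian $p$-group with $p$ odd. We do not settle this in general. In Section~4 we restrict the possible groups, and we show that the answer is negative for the smallest order, $p^6$.

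\section{Characters and Gauss sums}

We write $\widehat G$ for the group of complex characters of $G$ and $\chi_0$ for the principal character. For $D\subseteq G$, put $\chi(D)=\sum_{g\in D}\chi(g)$. We use the following standard criterion.

\begin{lemma}[see \cite{Ma}]\label{crit}
Let $D$ be a $k$-subset of $G\setminus\{0\}$ with $-D=D$. If $D$ is a PDS, then $\chi(D)$ is an eigenvalue of $D$ for every $\chi\neq\chi_0$. Conversely, if $\chi(D)\in\{\theta,\tau\}$ for every $\chi\ne\chi_0$, then $D$ is a PDS with
$$\mu=k+\theta\tau,\qquad \lambda=\mu+\theta+\tau.$$
\end{lemma}

Let $Q$ be any prime power and let $\psi$ be the canonical additive character of $\F_Q$. The characters of $(\F_Q^n,+)$ are the maps $\psi_y(x)=\psi(x\cdot y)$, $y\in\F_Q^n$. The \emph{Gauss sum} of a character $\eta$ of $\F_Q^*$ is $\gs(\eta)=\sum_{x\in\F_Q^*}\eta(x)\psi(x)$. It equals $-1$ when $\eta$ is principal.

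\begin{lemma}[{\cite[Chapter 5]{LN}}]\label{gauss}
Let $\eta$ be a nonprincipal character of $\F_Q^*$.
\begin{itemize}
\item[(i)] The sum $\sum_{x\in\F_Q^*}\eta(x)\psi(xy)$ equals $\gs(\eta)\overline\eta(y)$ if $y\neq0$, and $0$ if $y=0$.
\item[(ii)] $\gs(\eta)\gs(\overline\eta)=\eta(-1)Q$.
\end{itemize}
Moreover, for $y\in\F_Q^*$ we have
\begin{equation}\label{inv}
\psi(y)=\frac1{Q-1}\sum_{\eta}\gs(\eta)\overline\eta(y),
\end{equation}
where the sum is over all characters of $\F_Q^*$.
\end{lemma}

We record the known existence result together with the eigenvalues, which can be read off from (\ref{neg}).

\begin{theorem}[\cite{BXZ} for $\ell=1$; \cite{LDHJP}]\label{known}
Let $Q=q^m$, $d=q^r$, $1\le r<m$ and $\ell\geq1$. The elementary abelian group of order $Q^{2\ell+1}$ contains a PDS with parameters {\rm(\ref{neg})}. Its eigenvalues are $Q^\ell-A-1$ and $-B-1$.
\end{theorem}

\section{Partial difference sets from matchings of an odd cycle}

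Let $Q$ be any prime power, let $N_j=(Q^j-1)/(Q-1)$, and let $n=2\ell+1\geq3$. Index the coordinates of $\F_Q^n$ by $\Z_n=\{0,1,\ldots,n-1\}$. A \emph{matching} is a subset $M\subseteq\Z_n$, possibly empty, with $M\cap(M+1)=\emptyset$. It stands for the disjoint edges $\{i,i+1\}$, $i\in M$, of the $n$-cycle. The set of unmatched vertices has odd size, and we write it as
$$J_M=\Z_n\setminus\big(M\cup(M+1)\big)=\{j_0<j_1<\cdots<j_{2h}\},\qquad h=\ell-|M|.$$
Define
\begin{align*}
X_M&=\{x\in\F_Q^n\mid x_i=0\text{ for }i\in M,\ \ x_j\neq0\text{ for }j\in J_M\},\\
Y_M&=\{y\in\F_Q^n\mid y_{i}=0\text{ for }i\in M+1,\ \ y_j\neq0\text{ for }j\in J_M\}.
\end{align*}

\begin{lemma}\label{part}
As $M$ runs through all matchings, the sets $X_M$ partition $\F_Q^n\setminus\{0\}$, and so do the sets $Y_M$.
\end{lemma}

\begin{proof}
Since $J_M\neq\emptyset$, none of these sets contains $0$. Let $x\neq0$, and let $M$ be any subset of $\Z_n$, with indicator vector $(m_i)$. Then $M$ is a matching with $x\in X_M$ if and only if
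\begin{equation}\label{rec}
m_i=\begin{cases}0,&\text{if }x_i\neq0,\\ 1-m_{i-1},&\text{if }x_i=0,\end{cases}
\qquad\text{for all }i\in\Z_n.
\end{equation}
Indeed, suppose that $M$ is a matching and $x\in X_M$. If $x_i\ne0$, then $i\notin M$. If $x_i=0$, then $i\notin J_M$, so exactly one of $i-1$ and $i$ lies in $M$. Conversely, suppose that (\ref{rec}) holds. If $m_i=1$, then $x_i=0$ and $m_{i-1}=0$. If $m_i=m_{i-1}=0$, then $x_i\neq0$. Hence $M$ is a matching and $x\in X_M$.

Choose $i$ with $x_i\neq0$. The $i$th equation of (\ref{rec}) says that $m_i=0$, and the remaining equations determine $m_{i+1},\ldots,m_{i+n-1}$ in turn. So (\ref{rec}) has exactly one solution.

The reversal $(y_i)\mapsto(y_{-i})$ maps $Y_M$ onto $X_{-M-1}$, and $M\mapsto-M-1$ permutes the matchings. This gives the second assertion.
\end{proof}

By Lemma~\ref{part}, we can define $f,f^*:\F_Q^n\setminus\{0\}\to\F_Q^*$ by
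$$f(x)=\frac{x_{j_0}x_{j_2}\cdots x_{j_{2h}}}{x_{j_1}x_{j_3}\cdots x_{j_{2h-1}}}\quad(x\in X_M),\qquad
f^*(y)=(-1)^h\frac{y_{j_0}y_{j_2}\cdots y_{j_{2h}}}{y_{j_1}y_{j_3}\cdots y_{j_{2h-1}}}\quad(y\in Y_M).$$
Each $X_M$ is $\F_Q^*$-invariant, and the numerator has one more factor than the denominator. Therefore
\begin{equation}\label{hom}
f(cx)=cf(x)\qquad\text{for all }c\in\F_Q^*.
\end{equation}

\begin{lemma}\label{key}
For every $t\in\F_Q^*$ and every nonzero $y\in\F_Q^n$,
$$|f^{-1}(t)|=N_{n}\qquad\text{and}\qquad \psi_y\big(f^{-1}(t)\big)=Q^\ell\psi\big(tf^*(y)\big)+N_\ell.$$
\end{lemma}

\begin{proof}
By (\ref{hom}), the $Q-1$ fibers of $f$ have equal size, which gives the first formula. For a character $\eta$ of $\F_Q^*$, put
$$\Sigma(\eta)=\sum_{x\neq0}\eta(f(x))\psi(x\cdot y).$$

Suppose that $\eta$ is nonprincipal. The part of $\Sigma(\eta)$ coming from a fixed $X_M$ is a product of $n$ sums, one for each coordinate $i$. There are three cases.
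\begin{description}
\item[Case (i)] $i\in M$. Here $x_i=0$, and the factor is $1$.
\item[Case (ii)] $i\in M+1$. Here $x_i$ runs through $\F_Q$. The factor is $Q$ if $y_i=0$, and $0$ otherwise.
\item[Case (iii)] $i=j_a\in J_M$. Here $x_i$ runs through $\F_Q^*$. By Lemma~\ref{gauss}(i), the factor is $0$ if $y_i=0$. If $y_i\ne0$, it is $\gs(\eta)\overline\eta(y_i)$ for even $a$, and $\gs(\overline\eta)\eta(y_i)$ for odd $a$.
\end{description}
Thus $X_M$ contributes $0$ unless $y\in Y_M$. By Lemma~\ref{part}, this holds for exactly one $M$. For that $M$, Lemma~\ref{gauss}(ii) and $|M|+h=\ell$ give
$$\Sigma(\eta)=Q^{|M|}\gs(\eta)^{h+1}\gs(\overline\eta)^h\,\overline\eta\big((-1)^hf^*(y)\big)=Q^\ell\gs(\eta)\overline\eta(f^*(y)).$$

If $\eta$ is principal, then
$$\Sigma(\eta)=-1=Q^\ell\gs(\eta)\overline\eta(f^*(y))+Q^\ell-1.$$
By orthogonality and (\ref{inv}), we conclude that
\begin{align*}
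\psi_y\big(f^{-1}(t)\big)&=\frac1{Q-1}\sum_\eta\overline\eta(t)\Sigma(\eta)\\
&=\frac{Q^\ell}{Q-1}\sum_\eta\gs(\eta)\overline\eta\big(tf^*(y)\big)+N_\ell
=Q^\ell\psi\big(tf^*(y)\big)+N_\ell.\qedhere
\end{align*}
\end{proof}

For $S\subseteq\F_Q^*$, we call $S^{[n]}=f^{-1}(S)\subseteq\F_Q^n$ the \emph{lift} of $S$. For instance,
\begin{align*}
S^{[3]}={}&\{x\in(\F_Q^*)^3\mid x_0x_2/x_1\in S\}\\
&\cup(\{0\}\times\F_Q\times S)\cup(S\times\{0\}\times\F_Q)\cup(\F_Q\times S\times\{0\}).
\end{align*}
Every elementary abelian group is the additive group of a field, so the next theorem applies to all PDS in such groups. No relation between $S$ and the multiplication of $\F_Q$ is assumed.

\begin{theorem}\label{lift}
Let $S$ be a PDS in $(\F_Q,+)$ of size $k$ with eigenvalues $\theta$ and $\tau$, and let $n=2\ell+1\ge3$. Then $S^{[n]}$ is a $(Q^n,k',\lambda',\mu')$-PDS in $(\F_Q^n,+)$ with eigenvalues $\theta'$ and $\tau'$, where
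$$k'=kN_n,\qquad \theta'=Q^\ell\theta+kN_\ell,\qquad \tau'=Q^\ell\tau+kN_\ell,$$
$\mu'=k'+\theta'\tau'$ and $\lambda'=\mu'+\theta'+\tau'$. If $S$ is $\F_q^*$-invariant for a subfield $\F_q$ of $\F_Q$, then so is $S^{[n]}$.
\end{theorem}

\begin{proof}
By (\ref{hom}), $cS=S$ implies $cS^{[n]}=S^{[n]}$. This proves the last assertion and shows that $-S^{[n]}=S^{[n]}$. Summing the formulas of Lemma~\ref{key} over $t\in S$, we get $|S^{[n]}|=kN_n$ and
$$\psi_y\big(S^{[n]}\big)=Q^\ell\sum_{t\in S}\psi\big(tf^*(y)\big)+kN_\ell\qquad(y\neq0).$$
Since $f^*(y)\neq0$, the sum on the right is the value on $S$ of a nonprincipal character of $(\F_Q,+)$. It therefore equals $\theta$ or $\tau$, and Lemma~\ref{crit} completes the proof.
\end{proof}

Lifting a subspace gives the Denniston parameters of positive type.

\begin{theorem}\label{main}
Let $q$ be a prime power, $Q=q^m$, $d=q^r$, $1\le r<m$ and $\ell\geq1$. Let $R$ be an $r$-dimensional $\F_q$-subspace of $\F_Q$. Then $(R\setminus\{0\})^{[2\ell+1]}$ is an $\F_q^*$-invariant
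$$\big(Q^{2\ell+1},\ (d-1)N_{2\ell+1},\ AB+2A+B-Q^\ell,\ A(B+1)\big)\text{-PDS}$$
in $(\F_Q^{2\ell+1},+)$, where $A$ and $B$ are as in {\rm(\ref{AB})}. Its eigenvalues are $B$ and $A-Q^\ell$.
\end{theorem}

\begin{proof}
The set $R\setminus\{0\}$ is a PDS of size $d-1$ with eigenvalues $d-1$ and $-1$. By Theorem~\ref{lift}, its lift has size $k'=(d-1)N_{2\ell+1}=A+Q^\ell B$ and eigenvalues $Q^\ell(d-1)+A=B$ and $A-Q^\ell$. Hence
$$\mu'=A+Q^\ell B+B(A-Q^\ell)=A(B+1),\qquad \lambda'=\mu'+A+B-Q^\ell.\qedhere$$
\end{proof}

Some small cases with $\ell=1$ and $m\neq2r$ are listed below. The first two rows are the parameters of Fiedler and Klin.
$$\begin{array}{cc|l|rr}
Q&d&(v,k,\lambda,\mu)&\theta&\tau\\ \hline
8&2&(512,73,12,10)&9&-7\\
8&4&(512,219,106,84)&27&-5\\
16&2&(4096,273,20,18)&17&-15\\
27&3&(19683,1514,145,114)&56&-25\\
27&9&(19683,6056,2005,1800)&224&-19\\
32&2&(32768,1057,36,34)&33&-31
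\end{array}$$

\begin{remark}
For $m\neq2r$, the parameters (\ref{pos}) have neither Latin square type nor negative Latin square type, because $(\theta-\tau)^2=d^2Q^{2\ell}\neq v$.

They also never coincide with a parameter set (\ref{neg}) or its complement, even for other values of $Q$, $d$ and $\ell$. (The dual family of \cite{LDHJP} consists of these complements.) To see this, put $s=(k-\theta)/(\theta-\tau)$. In both families $k-\theta=AQ^{\ell+1}$, so $s=AQ/d\equiv0\pmod p$. Since $A\equiv B\equiv-1\pmod p$, the pair $(\theta,s)$ is congruent to $(-1,0)$ for the positive type and to $(0,0)$ for the negative type. Complementation replaces $(\theta,s)$ by $(-1-\tau,\ v/(\theta-\tau)-1-s)$, so a complement of the negative type gives $(-1,-1)$.
\end{remark}

\begin{remark}
The range of Theorem~\ref{main} cannot be enlarged by replacing $Q^\ell$ with another power $L>1$ of $p$ in the formulas. Indeed, the eigenvalue $A-L$ must be an integer, and so must $A=(d-1)(L-1)/(Q-1)$. After enlarging $q$, we may assume that $\gcd(r,m)=1$. Then $N=(Q-1)/(q-1)$ divides $L-1$. The order $o$ of $p$ modulo $N$ divides $\log_pQ$, and $p^o>N>\sqrt Q$. Hence $p^o=Q$, and $L$ is a power of $Q$.
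\end{remark}

An $\F_q^*$-invariant PDS gives a projective code of length $k/(q-1)$ with weights $(k-\theta)/q$ and $(k-\tau)/q$ \cite{CK}. Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}
With the notation of Theorem~\ref{main}, there is a strongly regular Cayley graph with parameters {\rm(\ref{pos})}. There is also a projective two-weight code over $\F_q$ of length $(d-1)N_{2\ell+1}/(q-1)$ and dimension $m(2\ell+1)$, with weights $AQ^{\ell+1}/q$ and $(B+1)Q^\ell/q$.
\end{corollary}

Next we apply Theorem~\ref{lift} to the PDS of Theorem~\ref{known}, using the field of order $Q^{2\ell+1}$.

\begin{corollary}\label{tower}
With the notation of Theorem~\ref{main}, put $v_0=Q^{2\ell+1}$ and $k_0=(B+1)(Q^\ell-1)$. For every $j\geq0$, the elementary abelian group of order $v_0^{2j+1}$ contains a PDS of size $k_0(v_0^{2j+1}-1)/(v_0-1)$ with eigenvalues
$$v_0^j(Q^\ell-A-1)+k_0\frac{v_0^j-1}{v_0-1}\qquad\text{and}\qquad -v_0^j(B+1)+k_0\frac{v_0^j-1}{v_0-1}.$$
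\end{corollary}

The case $j=0$ is Theorem~\ref{known} itself, and larger $j$ gives further parameters. For example, the $(512,70,6,10)$-PDS lifts to a PDS with $v=2^{27}$, $\theta=3142$ and $\tau=-5050$. Among (\ref{neg}), (\ref{pos}) and their complements, those with $v=2^{27}$, $\theta-\tau=2^{13}$ and $\theta$ even have $\theta=496$ or $\theta=3510$.

In the same way, each sporadic PDS in an elementary abelian group, such as those coming from the Golay codes, is the first member of an infinite family. The two classical types are preserved by lifting.

\begin{corollary}
Let $\epsilon=\pm1$, and suppose that an elementary abelian group contains a $(u^2,c(u-\epsilon),\epsilon u+c^2-3\epsilon c,c^2-\epsilon c)$-PDS. Then, for every odd $n\geq 3$, the same holds with $u$ and $c$ replaced by
$$u'=u^n\qquad\text{and}\qquad c'=c\,\frac{u^n+\epsilon}{u+\epsilon}.$$
\end{corollary}

\begin{proof}
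The given PDS has eigenvalues $-\epsilon c$ and $\epsilon(u-c)$. Theorem~\ref{lift} with $Q=u^2$ shows that its lift has size $c'(u'-\epsilon)$ and eigenvalues $-\epsilon c'$ and $\epsilon(u'-c')$.
\end{proof}

\section{Denniston parameters in non-elementary abelian groups}

We return to the original parameters (\ref{den}). There is no loss in taking $q=p$, so let $Q=p^m$, $d=p^r$ and $e=p^{m-r}$. Let $G$ be any abelian group of order $v=Q^3$, and let $D$ be a PDS in $G$ with these parameters. Then
$$\theta=Q-d,\qquad \tau=\theta-Qd,\qquad k-\theta=Q^2(d-1),\qquad \lambda<\mu.$$
Put $D^*=\{\chi\in\widehat G\mid\chi(D)=\tau\}$. Writing $1_X$ for the indicator function of $X$, define
$$F=1_D-(Q-d)1_{\{0\}},\qquad F^*=1_{D^*}-(Q-e)1_{\{\chi_0\}},$$
and let $\widehat F(\chi)=\sum_{g}F(g)\chi(g)$. The first lemma specializes Delsarte duality and the multiplier theorem for PDS (see \cite{Ma}).

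\begin{lemma}\label{dual}
We have $\widehat F=-QdF^*$, and $D^*$ is a PDS in $\widehat G$ with the parameters obtained from {\rm(\ref{den})} by replacing $d$ with $e$. For every integer $a$ prime to $p$, the map $g\mapsto ag$ preserves $D$, and the map $\chi\mapsto\chi^a$ preserves $D^*$.
\end{lemma}

\begin{proof}
The number $\chi(aD)=\chi^a(D)$ is a Galois conjugate of the integer $\chi(D)$, and hence equals it. This gives the last assertion, by Fourier inversion in the case of $D$.

For $\chi\neq\chi_0$, we have $\widehat F(\chi)=\chi(D)-\theta=-Qd\,1_{D^*}(\chi)$. Also $\widehat F(\chi_0)=k-\theta=Qd(Q-e)$. So $\widehat F=-QdF^*$, and inversion gives $\sum_\chi F^*(\chi)\chi(g)=-QeF(g)$. At $g=0$ this says that $|D^*|=(Qe-Q+e)(Q-1)$. At $g\neq0$ it says that the nonprincipal character values of $D^*$ are $Q-e$ and $Q-e-Qe$. Now apply Lemma~\ref{crit}.
\end{proof}

\begin{theorem}\label{exp}
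Suppose that $G$ has exponent $p^t$ with $t\geq2$. Then $G$ has at least $\max(r,m-r)+1$ cyclic direct factors of order $p^t$. In particular, $t\le5$.
\end{theorem}

\begin{proof}
Let $W$ and $H$ be the image and the kernel of $g\mapsto p^{t-1}g$, and put $w=|W|=[G:H]$. The number of cyclic factors of order $p^t$ is $\log_pw$. Let $H^\perp$ be the group of characters that are principal on $H$. Then
$$|D\cap H|=\frac1w\sum_{\chi\in H^\perp}\chi(D)\le\frac{k+(w-1)\theta}{w},$$
and so
\begin{equation}\label{off}
|D\setminus H|\geq\Big(1-\frac1w\Big)Q^2(d-1).
\end{equation}

We count the ordered pairs of distinct elements of $D$ whose difference lies in $W$. There are at most $(w-1)\mu$ of them, since $\lambda<\mu$. By Lemma~\ref{dual}, they include the pairs $(g,g+jp^{t-1}g)$ with $g\in D\setminus H$ and $1\le j<p$. Together with (\ref{off}), this yields
$$w\geq\frac{(p-1)Q^2(d-1)}{\mu}=\frac{(p-1)Q^2}{Qd-Q+d}>e.$$
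Since $\widehat G\cong G$, the same argument applied to $D^*$ gives $w>d$. This proves the first assertion. It follows that $t(m/2+1)\le3m$, and so $t<6$.
\end{proof}

The bound on the number of factors is attained by the PDS of Davis and Xiang \cite{DX} in $\Z_4^m\times\Z_2^m$, which have $r\in\{1,m-1\}$. The next theorem shows that for $m=2$ their construction has no analogue for odd $p$.

\begin{theorem}\label{six}
Let $p$ be an odd prime. An abelian group of order $p^6$ contains a PDS with Denniston parameters {\rm(\ref{den})} if and only if it is elementary abelian.
\end{theorem}

\begin{proof}
Existence in the elementary abelian group is part of Theorem~\ref{known}. For the converse, we have $m=2$, $d=e=p$ and $Qd=p^3$. The sets $D$ and $D^*$ have the same parameters, with $\theta=p^2-p$. Suppose that $G$ has exponent $p^t$ with $t\geq2$, and keep the notation of the preceding proof. By Theorem~\ref{exp}, $w\geq p^2$, so (\ref{off}) gives $|D\setminus H|\geq(p+1)\theta^2$.

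Consider the sums
$$T_1=\sum_{h\in H}F(h),\qquad T_3=\sum_{g\in G}\sum_{h\in H}F(g-h)F(g)F(g+h),$$
and let $T_1^*$ and $T_3^*$ be the same sums with $F^*$, $\widehat G$, $H^\perp$ in place of $F$, $G$, $H$. Fourier inversion gives
$$T_1=\frac{|H|}{v}\sum_{\chi\in H^\perp}\widehat F(\chi),\qquad T_3=\frac{|H|}{v^2}\sum\widehat F(\chi_1)\widehat F(\chi_2)\widehat F(\chi_3),$$
where the last sum is over all triples with $\chi_1\chi_2\chi_3=\chi_0$ and $\chi_3\chi_1^{-1}\in H^\perp$. As $p$ is odd, each such triple can be written uniquely as $(\chi\varphi^{-1},\chi^{-2},\chi\varphi)$ with $\chi\in\widehat G$ and $\varphi\in H^\perp$. By Lemma~\ref{dual}, $\widehat F(\chi^{-2})=\widehat F(\chi)$ and $\widehat F=-p^3F^*$. Since $v=p^6$, we obtain
\begin{equation}\label{two}
p^3T_1+|H|T_1^*=0,\qquad p^3T_3+|H|T_3^*=0.
\end{equation}

Now we bound $T_3$ from below. The term $g=h=0$ equals $-\theta^3$. In any other term, at most one of $g-h$, $g$, $g+h$ is zero. Since $D=-D=2D$, the terms with exactly one zero contribute $-3\theta|D\cap H|=-3\theta(T_1+\theta)$. The remaining terms are $0$ or $1$. They equal $1$ whenever $g\in D\setminus H$ and $h=jp^{t-1}g$ with $0\le j<p$; here $h\in H$ because $t\geq2$. Hence
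$$T_3+3\theta T_1\geq p(p+1)\theta^2-3\theta^2-\theta^3=(2p-3)\theta^2>0.$$

By (\ref{off}) applied to $D^*$, at least $(p+1)\theta^2$ characters $\chi\in D^*$ have order $p^t$. For each of them, the $p$ characters $\chi^{jp^{t-1}}$ lie in $H^\perp$. So the same count gives $T_3^*+3\theta T_1^*>0$. These two inequalities contradict (\ref{two}).
\end{proof}

\section{Conclusions}

We have shown that every regular PDS in an elementary abelian group lifts to all odd powers of that group. In particular, the Denniston parameters of positive type are realized over the same full range of $q$, $m$, $r$ and $\ell$ as those of negative type.

Two questions remain open. First, a PDS with parameters (\ref{pos}) has the same $v$, $\theta$ and $\tau$ as the complement of a PDS with parameters (\ref{neg}), but a different size. We do not know whether the PDS of Corollary~\ref{tower} with $j\geq1$ and $m\neq2r$ have companions in this sense.

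Second, the question of \cite{BXZ} on non-elementary abelian groups of odd order $p^{3m}$ is still open for $m\geq3$, in the groups allowed by Theorem~\ref{exp}. For $p=2$ there are the examples of \cite{DX}, and four PDS with parameters (\ref{neg}), $Q=4$ and $\ell>1$ were recently found in non-elementary abelian groups \cite{SM}.

\begin{thebibliography}{99}

\bibitem{BBM}
S. Ball, A. Blokhuis, F. Mazzocca, Maximal arcs in Desarguesian planes of odd order do not exist, {\it Combinatorica} {\bf 17} (1997), 31--41.

\bibitem{BXZ}
J. Bao, Q. Xiang, M. Zhao, Partial difference sets with Denniston parameters in elementary abelian $p$-groups, {\tt arXiv:2407.15632}.

\bibitem{BE}
J. Bierbrauer, Y. Edel, A family of 2-weight codes related to BCH-codes, {\it J. Combin. Des.} {\bf 5} (1997), 391--396.

\bibitem{BM}
A. E. Brouwer, H. Van Maldeghem, {\it Strongly Regular Graphs}, Cambridge University Press, 2022.

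\bibitem{CK}
R. Calderbank, W. M. Kantor, The geometry of two-weight codes, {\it Bull. Lond. Math. Soc.} {\bf 18} (1986), 97--122.

\bibitem{DHJP}
J. A. Davis, S. Huczynska, L. Johnson, J. Polhill, Denniston partial difference sets exist in the odd prime case, {\tt arXiv:2311.00512}.

\bibitem{DX}
J. A. Davis, Q. Xiang, A family of partial difference sets with Denniston parameters in nonelementary abelian $2$-groups, {\it European J. Combin.} {\bf 21} (2000), 981--988.

\bibitem{Den}
R. H. F. Denniston, Some maximal arcs in finite projective planes, {\it J. Combin. Theory} {\bf 6} (1969), 317--319.

\bibitem{DW}
S. De Winter, Projective two-weight sets of Denniston type, {\tt arXiv:2311.00827}.

\bibitem{FK}
F. Fiedler, M. Klin, A strongly regular graph with the parameters $(512,73,12,10)$ and its dual graph, preprint, Technische Universit\"at Dresden, 1998.

\bibitem{Gol}
K. Goldberg, Hadamard matrices of order cube plus one, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 744--746.

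\bibitem{Koh}
A. Kohnert, Constructing two-weight codes with prescribed groups of automorphisms, {\it Discrete Appl. Math.} {\bf 155} (2007), 1451--1457.

\bibitem{LDHJP}
S. Li, J. A. Davis, S. Huczynska, L. Johnson, J. Polhill, Strongly regular graphs with generalized Denniston and dual generalized Denniston parameters, {\tt arXiv:2501.18830}.

\bibitem{LN}
R. Lidl, H. Niederreiter, {\it Finite Fields}, Second Edition, Cambridge University Press, 1997.

\bibitem{Ma}
S. L. Ma, A survey of partial difference sets, {\it Des. Codes Cryptogr.} {\bf 4} (1994), 221--261.

\bibitem{Ott}
U. Ott, A generalization of a cyclotomic family of partial difference sets given by Fern\'andez-Alcober, Kwashira, and Mart\'{\i}nez, {\it Discrete Math.} {\bf 339} (2016), 2153--2156.

\bibitem{SM}
J. S\'anchez Mench\'en, D. Schwarz, S. Brouhard, J. Martin, B. Rebele-Henry, S. Ritchie, Negative Latin-square-type partial difference sets in non-elementary abelian $2$-groups, {\tt arXiv:2607.19842}.

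\bibitem{Tur}
R. J. Turyn, On $C$-matrices of arbitrary powers, {\it Canad. J. Math.} {\bf 23} (1971), 531--535.

\end{thebibliography}
\end{document}
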